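# A zero of a Poisson structure that no star product quantizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit smooth Poisson structure on $\mathbb R^{18}$, vanishing at the origin, such that no star product quantizing it has a character. This answers the question left open in Willwacher's *A counterexample to the quantizability of modules*. The obstruction occurs at order $\hbar^3$, the first possible order, and on every neighbourhood of the origin. Finite-dimensional representations of every dimension are also excluded. The Taylor series of the example does admit a star product with a character, so quantizability of a zero is not determined by the infinite jet.

## 1. Introduction

Functions are complex valued and Poisson structures are real. A *star product* on an open set $\Omega\subset(\mathbb R^n,\pi)$ is an associative product
$$f\star g=fg+\sum_{k\ge1}\hbar^k m_k(f,g)$$
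on $A=C^\infty(\Omega)[[\hbar]]$ with unit $1$, where the $m_k$ are bidifferential and $m_1(f,g)-m_1(g,f)=\{f,g\}$. Algebra homomorphisms are unital and $\mathbb C[[\hbar]]$-linear. No continuity is assumed.

Suppose $\pi(0)=0$. The problem is whether evaluation at $0$ deforms to a character $A\to\mathbb C[[\hbar]]$. This is the simplest case of quantizing a coisotropic submanifold.

### Previous results

For Kontsevich's star product [K], Cattaneo and Felder [CF1, CF2] construct a deformation of $ev_0$ that is multiplicative modulo $\hbar^3$. It is multiplicative to all orders when a certain anomaly vanishes.

Willwacher [W] found a Poisson structure on $\mathbb R^5$ whose Kontsevich product has no character deforming $ev_0$. He also found one on $\mathbb R^7$ for which this remains true for every formal Poisson structure $\pi_\hbar=\pi+O(\hbar)$ **satisfying $\pi_\hbar(0)=0$**. He left open whether the last condition can be removed. By Kontsevich's classification, this asks whether there is a zero that no star product quantizes. To my knowledge, [W] is the strongest previous negative result.

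In the other direction, part 4 of the main theorem of the preprint [BGHHW] asserts that, for every coisotropic linear subspace of $(\mathbb R^n,\pi)$, there is a star product for which the vanishing ideal is a left ideal. For the subspace $\{0\}$ this would make $ev_0$ a character. The following theorem shows that the assertion does not hold in that generality.

### The new result

**Theorem 1.** For every $n\ge18$, formula (3) below defines a $C^\infty$ Poisson structure $\pi$ on $\mathbb R^n$ with $\pi(0)=0$ and the following properties. Let $\Omega\subset\mathbb R^n$ be any open set, and let $A$ be the algebra of **any** star product on $(\Omega,\pi)$.

**(a)** There is no homomorphism $A\to\mathbb C[\hbar]/(\hbar^4)$.

**(b)** The algebra $A[\hbar^{-1}]$ has no nonzero finite-dimensional module over $\mathbb C((\hbar))$. In particular, there is no homomorphism $A\to M_r(\mathbb C[[\hbar]])$ for any $r\ge1$.

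**(c)** The Taylor series of $\pi$ at $0$ is a polynomial Poisson structure $\pi_0$ of degree two. There is a star product on $(\mathbb R^n,\pi_0)$ for which $ev_0$ is a character.

Part (a) removes the hypothesis $\pi_\hbar(0)=0$ from Willwacher's theorem. By the Cattaneo–Felder construction, $\hbar^4$ cannot be replaced by $\hbar^3$. The example is not real analytic. I do not settle the question restricted to analytic Poisson structures, and I do not claim that $18$ is minimal.

### The idea

As in [W], we make a Casimir function $u$ of a semisimple Lie algebra equal to a Poisson bracket. The Duflo-normalized quantization of $u$ is nonzero on the trivial representation, whereas a character must kill commutators. In Willwacher's examples one can escape this contradiction by adding a constant of order $\hbar^2$ to $u$. We make that correction impossible.

Let $\Psi$ be the complex Casimir of the real Lie algebra $\mathfrak{sl}_2(\mathbb C)$. Mărcuț and Zeiser [MZ] showed that there are flat Poisson vector fields that move $\Psi$. In our normalization they move $\operatorname{Im}\sqrt\Psi$ and preserve $\operatorname{Re}\sqrt\Psi$, which measures a symplectic area.

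We take two copies, set $u=\Psi_2-2\Psi_1$, and build such a vector field into $\pi$. In every quantization, $\operatorname{Re}\sqrt{\Psi_2}$ must then depend only on $\operatorname{Re}\sqrt{\Psi_1}$ along the deformed locus $u=0$. This forces that locus to pass through $\Psi_1=\Psi_2=0$.

The proof uses neither formality nor graph weights.

## 2. The Poisson structure

### 2.1. A Poisson vector field

Let $\mathfrak s=\mathfrak{so}(3,1)\cong\mathfrak{sl}_2(\mathbb C)$. Its dual has coordinates $L,K\in\mathbb R^3$ with
$$\{L_k,L_l\}=\epsilon_{klm}L_m,\qquad \{L_k,K_l\}=\epsilon_{klm}K_m,\qquad \{K_k,K_l\}=-\epsilon_{klm}L_m .$$
The components of $\frac12(L\pm iK)$ span two commuting copies of complex $\mathfrak{sl}_2$. The invariant polynomials are freely generated by
$$\Psi^\pm=(L\pm iK)\cdot(L\pm iK).$$

On the open set $O=\{\Psi^+\notin(-\infty,0]\}$ write $\sqrt{\Psi^+}=\lambda=\xi+i\eta$ with $\xi>0$. There $L\neq0$ and
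$$|L|^2-|K|^2=\xi^2-\eta^2,\qquad L\cdot K=\xi\eta,\qquad |L\times K|^2=(|L|^2-\xi^2)(|L|^2+\eta^2). \tag{1}$$
In particular $|L|\ge\xi$. The function $\xi$ extends continuously by zero outside $O$.

**Lemma 2.** The vector field
$$T=\frac{(\xi L+\eta K)\cdot\partial_K}{|L|^2+\eta^2}$$
on $O$ is Poisson, and it satisfies $TL=0$ and $T\lambda=i$.

*Proof.* Clearly $TL=0$. By (1), $(L+iK)\cdot(\xi L+\eta K)=\lambda(|L|^2+\eta^2)$. Hence $T\Psi^+=2i\lambda$, so $T\lambda=i$.

Put $P=(L\times K)/\sqrt{|L|^2+\eta^2}$. Then
$$TP=0,\qquad P\cdot L=0,\qquad |P|^2-|L|^2=-\xi^2,\qquad \{L_k,P_l\}=\epsilon_{klm}P_m.$$
Write $\{P_k,P_l\}=\epsilon_{klm}W_m$. Bracketing $P$ with the second and third identities gives $L\times W=0$ and $P\times(W+L)=0$. Thus $W=-L$ on the dense set where $P\ne0$, and hence everywhere.

The formula $|L|^2K=\xi\eta L+\sqrt{|L|^2+\eta^2}\,P\times L$ shows that the differentials of $L,P,\eta$ span the cotangent spaces. The field $T$ sends these functions to constants and kills all their brackets. It is therefore Poisson. ∎

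### 2.2. The example

Let $\mathfrak g=\mathfrak s\oplus\mathfrak s$. Denote the objects belonging to the two copies by $L^{(j)},K^{(j)},\Psi_j^\pm,\lambda_j,\xi_j,T_j$, for $j=1,2$. Set
$$u^\pm=\Psi_2^\pm-2\Psi_1^\pm .$$
Let $d=n-16\ge2$. Choose real numbers $\theta_1,\dots,\theta_d$ such that $1,\theta_1,\dots,\theta_d$ are linearly independent over $\mathbb Q$.

Write $\mathbb R^n=\mathfrak g^*\times\mathbb R^2\times\mathbb C\times\mathbb R^d$. The additional coordinates are the real variables $v,y$, a complex variable $z^+$ with conjugate $z^-$, and the real variables $w_1,\dots,w_d$. Define $\pi_0$ by the linear bracket on $\mathfrak g^*$ and
$$\{v,y\}=y,\qquad \{v,z^\pm\}=-z^\pm,\qquad \{v,w_k\}=\theta_kw_k,\qquad \{y,z^\pm\}=u^\pm. \tag{2}$$
All other brackets of coordinates are zero.

Replacing $u^\pm$ in (2) by new central generators $\zeta^\pm$ defines a real Lie algebra $\mathfrak r$. Then $\pi_0$ is the structure induced on the Casimir level set $\{\zeta^\pm=u^\pm\}\subset(\mathfrak g\oplus\mathfrak r)^*$. In particular, $\pi_0$ is Poisson.

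Over $O\times O$ define
$$\phi=e^{-1/\xi_1-1/\xi_2},\qquad \kappa^+=\frac{2\sqrt2\,i\,\phi}{\lambda_2+\sqrt2\lambda_1},\qquad \kappa^-=\overline{\kappa^+},$$
$$X=\phi\,(T_1+\sqrt2\,T_2)+\kappa^+z^+\partial_{z^+}+\kappa^-z^-\partial_{z^-},$$
and extend $X$ by zero.

We have $|\lambda_j|\ge\xi_j$, $|L^{(j)}|\ge\xi_j$ and $|\lambda_2+\sqrt2\lambda_1|\ge\xi_1$. So on bounded sets, every derivative of a coefficient of $X$ is $O(\phi\,(\xi_1\xi_2)^{-k})$ for some $k$. Hence $X$ is smooth on $\mathbb R^n$, and it is flat at every point not lying over $O\times O$.

Lemma 2 gives
$$Xu^+=2\sqrt2\,i\phi\,(\lambda_2-\sqrt2\lambda_1)=\kappa^+u^+,\qquad Xu^-=\kappa^-u^-.$$
Since $\phi$ and $\kappa^\pm$ are Casimirs, it follows that $X$ preserves $\pi_0$. The vector field $w_1\partial_{w_1}$ also preserves $\pi_0$, and it commutes with $X$. Therefore
$$\boxed{\ \pi=\pi_0+w_1\partial_{w_1}\wedge X\ } \tag{3}$$
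is a Poisson structure. Its Taylor series at $0$ is $\pi_0$.

The Hamiltonian vector fields of $v$ and of the $L^{(j)}$ are the same for $\pi$ as for $\pi_0$. Thus the span $\mathfrak k=\mathfrak{so}(3)\oplus\mathfrak{so}(3)$ of the components of the $L^{(j)}$ acts by rotations. The zero set of $\pi$ is the $v$-axis, and $\pi$ is invariant under translation in $v$.

For $f$ independent of the $w_k$ we have
$$\{w_1,f\}=w_1(X-\theta_1\partial_v)f,\qquad \{w_2,f\}=-\theta_2w_2\,\partial_vf. \tag{4}$$

## 3. Two standard lemmas

Write $\langle f,g\rangle=\hbar^{-1}[f,g]_\star$. This is a Lie bracket that reduces to the Poisson bracket. We often use the fact that a map of complete torsion-free $\mathbb C[[\hbar]]$-modules is surjective, or bijective, if it is so modulo $\hbar$.

**Lemma 3.** Let $E$ be a complete torsion-free Lie algebra over $\mathbb C[[\hbar]]$, and let $\mathfrak l\to E/\hbar E$ be a Lie algebra homomorphism.

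1. If $H^2(\mathfrak l,E/\hbar E)=0$, the homomorphism lifts to $E$.
2. If $H^1(\mathfrak l,E/\hbar E)=0$, any two lifts differ by an automorphism of $E$ that is the identity modulo $\hbar$.
3. Let $M$ be a complete torsion-free $\mathbb C[[\hbar]]$-module with an $\mathfrak l$-action. If $H^1(\mathfrak l,M/\hbar M)=0$, every invariant of $M/\hbar M$ lifts to an invariant of $M$.

*Proof.* Proceed order by order. The error at order $\hbar^k$ is a cocycle, of degree $2$, $1$ and $1$ respectively. A primitive supplies the correction. In part 2, the correction is an automorphism $\exp(\hbar^k\operatorname{ad}g)$. ∎

We use two cases in which $H^1=H^2=0$.

* The algebra $\mathfrak g$ acts on a product of finite-dimensional modules. Here Whitehead's lemmas apply.
* The algebra $\mathfrak k$ acts on $C^\infty(\Omega)$, where $\Omega$ is a ball centred at $0$. The Chevalley–Eilenberg complex is then the complex of equivariant $C^\infty(\Omega)$-valued forms on $SO(3)^2$. The Hodge homotopy of a bi-invariant metric acts on this complex, and $SO(3)^2$ has no harmonic forms of degree $1$ or $2$.

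For the second lemma, let $R_0$ be $C^\infty(V)$, with $V$ open in a Euclidean space, or a formal power series ring over $C^\infty(V)$. Let $\star$ be a bidifferential deformation of the commutative product on $\mathcal E=R_0[[x_1,\dots,x_m]][[\hbar]]$. Put $\mathcal L=\sum_k\mathcal E\star x_k$.

Write $f=f|_0+\sum_k(\Delta_kf)x_k$. Here $|_0$ sets $x_1=\dots=x_m=0$, and $(\Delta_kf)x_k$ collects the monomials whose first variable among $x_1,\dots,x_m$ is $x_k$. Define
$$\Theta f=f|_0+\sum_k(\Delta_kf)\star x_k,\qquad \operatorname{pr}f=(\Theta^{-1}f)|_0 .$$
The inverse exists because $\Theta=1+O(\hbar)$.

**Lemma 4.** We have $f-\operatorname{pr}f\in\mathcal L$ for every $f$. If all $\langle x_k,x_l\rangle$ lie in $\mathcal L$, then $\mathcal E=R_0[[\hbar]]\oplus\mathcal L$.

*Proof.* The first statement is immediate from $f=\Theta(\Theta^{-1}f)$.

Suppose that $\sum r_k\star x_k\in\hbar\mathcal E$. The $x_k$ form a regular sequence modulo $\hbar$, so $r_k=\sum_l r_{kl}\star x_l+\hbar r_k'$ with $r_{kl}=-r_{lk}$. Then
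$$\sum_k r_k\star x_k=\hbar\sum_{k<l}r_{kl}\star\langle x_l,x_k\rangle+\hbar\sum_k r'_k\star x_k\in\hbar\mathcal L.$$
Thus $\mathcal L\cap\hbar\mathcal E=\hbar\mathcal L$. An element of $R_0[[\hbar]]\cap\mathcal L$ vanishes modulo $\hbar$, so it is $\hbar$ times another such element. Iterating shows that it is zero. ∎

## 4. Reduction of an arbitrary star product to five dimensions

In Sections 4–6, fix a star product for $\pi$ on a ball $\Omega$ centred at $0$. Shrink the ball so that each $m_k$ has finite order.

### 4.1. A grading

Put $a_j=L_3^{(j)}$, $b_j=K_3^{(j)}$ and $h=a_1+a_2+v$. The vector field $H_0=\{h,\cdot\}$ is linear and diagonal, with the following eigenvalues, which we call weights.

| Coordinates | Weight |
|---|---|
| $a_1,b_1,a_2,b_2,v$ | $0$ |
| $L_1^{(j)}\mp iL_2^{(j)},\ K_1^{(j)}\mp iK_2^{(j)}$ | $\pm i$ |
| $y$ | $1$ |
| $z^+,z^-$ | $-1$ |
| $w_k$ | $\theta_k$ |

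Let $x$ denote the coordinates of nonzero weight, and let $V=\Omega\cap\{x=0\}\subset\mathbb R^5$.

By Lemma 3, the inclusion of $\mathfrak k$ lifts to a homomorphism $\mu:\mathfrak k\to(A,\langle\cdot,\cdot\rangle)$. Also by Lemma 3, $v$ and the $w_k$ have lifts $\tilde v,\tilde w_k$ commuting with $\mu(\mathfrak k)$. Put
$$\tilde a_j=\mu(a_j),\qquad H=\langle\tilde a_1+\tilde a_2+\tilde v,\ \cdot\ \rangle=H_0+\hbar H_1+\cdots .$$

Taylor expansion along $V$ carries all this structure to
$$\mathcal A=C^\infty(V)[[x]][[\hbar]].$$
Let $\mathcal A_\gamma$ be the space of series of weight $\gamma$. Every differential or bidifferential operator on $\mathcal A$ is an $x$-adically convergent sum of components of definite weight.

**Lemma 5.** After transporting the structure by a series $1+O(\hbar)$ of differential operators, both $H$ and $\star$ have weight zero.

*Proof.* We use the Poincaré–Dulac argument. Suppose $H_1,\dots,H_{k-1}$ have weight zero, and let $H_{k,\gamma}$ be the weight components of $H_k$. Conjugation by
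$$1+\hbar^k\sum_{\gamma\ne0}\gamma^{-1}H_{k,\gamma}$$
replaces $H_k$ by $H_{k,0}$. By induction we may assume that $H$ has weight zero.

Since $H$ is a derivation, its natural action on bidifferential operators kills $\star$. It therefore kills each weight component of $\star$. On components of weight $\gamma$ this action is $\gamma+O(\hbar)$, which is injective for $\gamma\neq0$. ∎

From now on, $\mathcal A_\gamma\star\mathcal A_{\gamma'}\subset\mathcal A_{\gamma+\gamma'}$, and $H$ acts on $\mathcal A_\gamma$ as $\gamma+O(\hbar)$. An eigenvector of $H$ with eigenvalue $\gamma\in\mathbb C$ therefore lies in $\mathcal A_\gamma$. In particular,
$$\tilde a_j\in\mathcal A_0,\qquad \mu(\mathfrak k)\subset\mathcal A_{-i}+\mathcal A_0+\mathcal A_i.$$
Replace $\tilde w_k$ by its component of weight $\theta_k$. It still lifts $w_k$ and commutes with $\tilde a_1$ and $\tilde a_2$.

### 4.2. Two derivations

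By the choice of the $\theta_k$, the series independent of all $w_k$ form the subalgebra
$$\mathcal A'=\prod_{\gamma\in\mathbb Z[i]}\mathcal A_\gamma.$$
Left and right multiplication by $\tilde w_k$ are bijections from $\mathcal A'$ onto $\prod_{\gamma\in\theta_k+\mathbb Z[i]}\mathcal A_\gamma$, because they are so modulo $\hbar$. Hence
$$\tilde w_k\star f=\sigma_k(f)\star\tilde w_k$$
defines a weight-preserving automorphism $\sigma_k=1+O(\hbar)$ of $\mathcal A'$. It fixes $\tilde a_1$ and $\tilde a_2$.

The operators $\hbar^{-1}\log\sigma_k$ are derivations. By (4), suitable linear combinations of them are weight-preserving derivations $D_1,D_2$ of $\mathcal A'$ with
$$D_1\equiv X,\quad D_2\equiv\partial_v\pmod\hbar,\qquad D_k\tilde a_j=0. \tag{5}$$

### 4.3. An algebra and an ideal

We now form the Cartan subquotient familiar from highest weight theory (compare [BGK]).

Order $\mathbb Z[i]$ lexicographically, with the real part first. Apply the construction of Lemma 4 to $\mathcal A'$, taking as $x_1,\dots,x_5$ its five variables of positive weight. The map $\operatorname{pr}$ preserves weights, and its target has no positive weights. So $\mathcal A_\gamma\subset\mathcal L$ for $\gamma>0$. In particular, the hypothesis of Lemma 4 holds. In weight zero we obtain
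$$\mathcal A_0=C^\infty(V)[[\hbar]]\ \oplus\ \sum_{\gamma>0}\mathcal A_{-\gamma}\star\mathcal A_\gamma .$$

The second summand is a two-sided ideal of $\mathcal A_0$. Let $B=C^\infty(V)[[\hbar]]$ be the quotient algebra. Its product $\operatorname{pr}(f\star g)$ is bidifferential, by the formula for $\operatorname{pr}$. The coordinates $a_j,b_j,v$ Poisson commute, so
$$[B,B]\subset\hbar^2B. \tag{6}$$

Put $U^\pm=\operatorname{pr}\langle y,z^\pm\rangle$ and $J=U^+B+U^-B$. Reduction modulo $\hbar$ shows that
$$\mathcal A_1=y\star\mathcal A_0,\qquad \mathcal A_{-1}=z^+\star\mathcal A_0+z^-\star\mathcal A_0.$$
Since $\operatorname{pr}(z^\pm\star y)=0$, it follows that
$$\hbar J=\operatorname{pr}(\mathcal A_1\star\mathcal A_{-1}). \tag{7}$$

Formula (7) has two consequences. First, $J$ is unchanged if $y,z^\pm$ are replaced by other lifts of the same weights. Second, every weight-preserving derivation of $\mathcal A'$ induces a derivation of $B$ that preserves $J$. Applying this to $D_1$, $D_2$ and $\langle f,\cdot\rangle$ for $f\in\mathcal A_0$ gives
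$$D_kJ\subset J,\qquad [B,J]\subset\hbar J. \tag{8}$$

## 5. The formal algebra at the origin

A hat denotes Taylor expansion at $0$. Thus $\hat{\mathcal A}=\mathbb C[[a,b,v,x,\hbar]]$, and $\hat J$ is the image of $J$ in $\hat B$. Taylor expansion is surjective by Borel's lemma. It is compatible with $\star$, the grading and $\operatorname{pr}$. We omit the symbol $\star$ in $\hat{\mathcal A}$.

For $k\in\mathbb Z$ put $E_k=\prod_{l\in\mathbb Z}\hat{\mathcal A}_{k+il}$. The Taylor series of $\pi$ is $\pi_0$, so $E_k/\hbar E_k$ is a product of finite-dimensional $\mathfrak g$-modules.

By Lemma 3(1), the inclusion of $\mathfrak g$ lifts to $\mu:\mathfrak g\to E_0$. By Lemma 3(2), applied to $\mathfrak k$, we can choose this lift to extend the Taylor expansion of the earlier $\mu|_{\mathfrak k}$.

Let $C_k$ be the centralizer of $\mu(\mathfrak g)$ in $E_k$, and let $C=\bigoplus_kC_k$. The operator $\langle\mu(a_1+a_2),\cdot\rangle$ acts on $\hat{\mathcal A}_{k+il}$ as $il+O(\hbar)$. Hence $C_k\subset\hat{\mathcal A}_k$. For the same reason, $\mu$ preserves the weights listed in the table.

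By Lemma 3(3), $C_k/\hbar C_k$ is the weight $k$ part of $\mathbb C[[\Psi_1^\pm,\Psi_2^\pm,v,y,z^\pm]]$. Choose lifts
$$N\in C_0,\qquad Y\in C_1,\qquad Z^\pm\in C_{-1}$$
of $v,y,z^\pm$. The four elements
$$Q_j^\pm=\sum_{k=1}^3\mu\big(L^{(j)}_k\pm iK^{(j)}_k\big)^2-\hbar^2$$
lift the $\Psi_j^\pm$ and are central in $C$. Write $Q=(Q_1^+,Q_1^-,Q_2^+,Q_2^-)$. Reduction modulo $\hbar$ gives
$$
\begin{aligned}
C_k&=C_{k-1}Y&&(k>0),\\
C_k&=Z^+C_{k+1}+Z^-C_{k+1}&&(k<0),\\
C_0&=\mathbb C[[Q,N,\hbar]]+Z^+C_1+Z^-C_1.
\end{aligned}\tag{9}
$$
Power series in $Q$ and $N$ converge adically, because the product is bidifferential.

By (2) and (9), there are power series $G^\pm(q_1^+,q_1^-,q_2^+,q_2^-,v,\hbar)$ such that
$$\langle Y,Z^\pm\rangle\in G^\pm(Q,N,\hbar)+\hbar\,(Z^+C_1+Z^-C_1),\qquad G^\pm\equiv q_2^\pm-2q_1^\pm\pmod\hbar. \tag{10}$$

We next compute $\hat J$. The elements
$$\alpha_j=\operatorname{pr}\mu(a_j)+i\hbar,\qquad \beta_j=\operatorname{pr}\mu(b_j),\qquad \nu=\operatorname{pr}N$$
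commute and lift the coordinates of $V$. Hence $\hat B$ is the commutative power series ring $\mathbb C[[\alpha,\beta,\nu,\hbar]]$.

Fix $j$ and a sign, and put $M_k=\mu(L^{(j)}_k\pm iK^{(j)}_k)$. Since $[M_1,M_2]=2\hbar M_3$,
$$Q_j^\pm=(M_1+iM_2)(M_1-iM_2)+(M_3+i\hbar)^2. \tag{11}$$
The element $M_1-iM_2$ has the positive weight $i$. We thus get the Harish-Chandra formula
$$\operatorname{pr}Q_j^\pm=(\alpha_j\pm i\beta_j)^2.$$
By (7) and (10), the ideal $\hat J$ is generated by the two series
$$G^\pm\big((\alpha_1+i\beta_1)^2,(\alpha_1-i\beta_1)^2,(\alpha_2+i\beta_2)^2,(\alpha_2-i\beta_2)^2,\nu,\hbar\big). \tag{12}$$

## 6. The constant term cannot be corrected

This is the step that uses the flat vector field.

**Proposition 6.** $G^\pm(0,0,0,0,v,\hbar)\equiv0\pmod{\hbar^3}$.

*Proof.* **Step 1: a commutative model.** Give $B$ the symmetrized product $f\circ g=\frac12(fg+gf)$. Its associator is
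$$(f\circ g)\circ k-f\circ(g\circ k)=\tfrac14[g,[f,k]],$$
which lies in $\hbar^4B$ by (6). So $(B/\hbar^3B,\circ)$ is a commutative, associative, bidifferential deformation of $C^\infty(V)$.

Every symmetric bidifferential Hochschild $2$-cocycle on $C^\infty(V)$ is the coboundary of a differential operator. This is part of the smooth Hochschild–Kostant–Rosenberg theorem; see [GR]. Applying it twice gives an isomorphism
$$(B/\hbar^3B,\circ)\cong S:=C^\infty(V)[\hbar]/(\hbar^3),$$
where $S$ has the pointwise product. The isomorphism is given by differential operators and is the identity modulo $\hbar$.

Represent $\alpha_j$ by the element $\operatorname{pr}\tilde a_j+i\hbar$ of $B$. Represent $\beta_j$ and $\nu$ by any elements of $B$ with those Taylor series. After composing with automorphisms $\exp(\hbar^k\mathsf w)$ of $S$, for complex vector fields $\mathsf w$, we may assume that these five elements correspond to the coordinates $a_j,b_j,v$.

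Write
$$s=a_1+ib_1,\qquad t=a_1-ib_1,\qquad s'=a_2+ib_2,\qquad t'=a_2-ib_2 .$$
The following statements now hold in $S$.

* The image of $J$ is the ideal $(U^+,U^-)$. Indeed, (8) gives $U^\pm f\equiv U^\pm\circ f\pmod{\hbar J}$, and one iterates this congruence.
* Modulo $\hbar$, we have $U^+\equiv s'^2-2s^2$ and $U^-\equiv t'^2-2t^2$.
* By (12), the Taylor series of $U^\pm$ generate the same ideal as the series $G^\pm(s^2,t^2,s'^2,t'^2,v,\hbar)$.
* By (5) and (8), $D_1$ and $D_2$ are vector fields with coefficients in $S$. They kill $a_1,a_2$ and preserve $(U^+,U^-)$. Where $a_1,a_2>0$, they reduce to $\phi\,(\partial_{b_1}+\sqrt2\,\partial_{b_2})$ and $\partial_v$, with $\phi>0$.

**Step 2: solving $U^\pm=0$.** Let $W\subset\mathbb R^3$ be the set of $(a_1,b_1,v)$ such that $(a_1,b_1,\sqrt2a_1,\sqrt2b_1,v)\in V$. Put
$$R=C^\infty(W)[(st)^{-1}][\hbar]/(\hbar^3).$$
Suppose $\ell^+,\ell^-\in R$ reduce to $\sqrt2s,\sqrt2t$ modulo $\hbar$. Then the substitution $s'=\ell^+$, $t'=\ell^-$, defined by Taylor's formula, is a homomorphism $e:S\to R$.

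The Jacobian matrix $e\big(\partial(U^+,U^-)/\partial(s',t')\big)$ reduces to $\operatorname{diag}(2\sqrt2s,2\sqrt2t)$, so it is invertible. Solving order by order, we find unique such $\ell^\pm$ with $e(U^\pm)=0$.

Let $D$ be $D_1$ or $D_2$, and put
$$D'=e(Db_1)\,\partial_{b_1}+e(Dv)\,\partial_v.$$
We have both $e(DU^\pm)=0$ and $D'e(U^\pm)=0$. Expand these equations by the chain rule, using $Da_1=0$, and subtract. Invertibility of the Jacobian gives $D'\ell^+=e(Ds')$ and $D'\ell^-=e(Dt')$. Therefore
$$D'(\ell^++\ell^-)=2e(Da_2)=0 .$$
Where $a_1>0$, the fields $D_1',D_2'$ reduce to $\phi\,\partial_{b_1},\partial_v$, so their coefficient matrix is invertible. Consequently
$$\partial_{b_1}(\ell^++\ell^-)=0\qquad\text{on }W\cap\{a_1>0\}. \tag{13}$$

**Step 3: poles and parity.** Take Taylor series at $0$, passing to
$$\hat R=\mathbb C[[s,t,v]][(st)^{-1}][\hbar]/(\hbar^3).$$
A smooth function that vanishes for $a_1>0$ has zero Taylor series at $0$. Clearing denominators in (13) therefore gives
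$$(\partial_s-\partial_t)(\ell^++\ell^-)=0\qquad\text{in }\hat R.$$
If a series has a pole of order $k\ge1$ in $s$, its $s$-derivative has a pole of order $k+1$, whereas its $t$-derivative has a pole of order at most $k$. The same holds with $s$ and $t$ exchanged. Hence $\ell^++\ell^-$ has no poles.

In $\hat R$ we also have
$$G^\pm\big(s^2,t^2,(\ell^+)^2,(\ell^-)^2,v,\hbar\big)=0. \tag{14}$$
By the same Jacobian argument, these equations determine $\ell^\pm$ uniquely from their leading terms $\sqrt2s,\sqrt2t$. Uniqueness implies that $\ell^+$ is odd in $s$ and even in $t$, while $\ell^-$ is even in $s$ and odd in $t$.

Thus $\ell^+$ and $\ell^-$ are parity components of the power series $\ell^++\ell^-$. Each is itself a power series, and each vanishes at $s=t=0$. Setting $s=t=0$ in (14) proves the proposition. ∎

Let $I$ be the linear span of the five central elements $Q_1^\pm,Q_2^\pm,\hbar^2$ of $C$, and put
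$$\mathfrak b=Z^+C+Z^-C+IC .$$
Equation (10) and Proposition 6 give the following relation, valid for every star product:
$$\boxed{\ \langle Y,Z^\pm\rangle\in Q_2^\pm-2Q_1^\pm+\hbar\,\mathfrak b\ } \tag{15}$$

## 7. Proof of Theorem 1(a) and (b)

### 7.1. Reduction to the formal algebra

Let $\Omega$ be any open set. Let $\Lambda$ be $\mathbb C[[\hbar]]$ or $\mathbb C[\hbar]/(\hbar^4)$, and suppose that $\rho:A\to M_r(\Lambda)$ is a homomorphism.

Its reduction $\rho_0:C^\infty(\Omega)\to M_r(\mathbb C)$ can be made upper triangular. The diagonal entries are characters of $C^\infty(\Omega)$, hence evaluations at points $p_1,\dots,p_r\in\Omega$. Taking the trace of a commutator gives $\sum_k\{f,g\}(p_k)=0$ for all $f,g$. So each $p_k$ is a zero of $\pi$.

The function $q(p)=\prod_k|p-p_k|^{2r}$ satisfies $\rho_0(q)=0$. Let $\mathcal F\subset A$ be the ideal of series whose coefficients are flat at all the $p_k$. Then $q\star\mathcal F=\mathcal F$, since this holds modulo $\hbar$. Hence $\rho(\mathcal F)$ is divisible by every power of $\hbar$, so it is zero.

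By Borel's lemma, $A/\mathcal F$ is the product of the formal algebras at the distinct points $p_k$. Take a nonzero direct summand of the module belonging to one of these points, and translate that point to $0$ along the $v$-axis. We may therefore assume that $\rho$ is a representation of the algebra $\hat{\mathcal A}$ of Section 5.

### 7.2. Characters

Suppose that $\hat{\mathcal A}\to\mathbb C[\hbar]/(\hbar^4)$ is a homomorphism, and let $\chi$ be its reduction modulo $\hbar^3$. Then $\chi$ kills every bracket $\langle f,g\rangle$.

It follows that $\chi$ kills $\mu(\mathfrak g)$, because $\mathfrak g$ is perfect. It also kills $Z^\pm$, because $H$ is invertible on $\hat{\mathcal A}_{-1}$. Hence $\chi(Q_j^\pm)=-\hbar^2$ and $\chi(\hbar\mathfrak b)=0$. Applying $\chi$ to (15) gives
$$0=-\hbar^2+2\hbar^2\qquad\text{in }\mathbb C[\hbar]/(\hbar^3).$$
This contradiction proves (a). ∎

### 7.3. Finite-dimensional modules

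Put $F=\mathbb C((\hbar))$. Suppose that $A[\hbar^{-1}]$ has a nonzero finite-dimensional module, and choose a simple one, with action $\rho$.

*There is an invariant lattice.* Every element of $1+\hbar A$ is invertible. Suppose some $\rho(f)$, with $f\in A$, had an eigenvalue $\varepsilon\in\overline F$ of negative valuation. All non-leading coefficients of the minimal polynomial of $\varepsilon^{-1}$ would lie in $\hbar\mathbb C[[\hbar]]$. So $1+\hbar P(\varepsilon)=0$ for some polynomial $P$ over $\mathbb C[[\hbar]]$. Then $\rho(1+\hbar P(f))$ would be singular, which is impossible.

Thus all traces on $\rho(A)$ lie in $\mathbb C[[\hbar]]$. The $F$-span of $\rho(A)$ is a simple algebra, so its trace form is nondegenerate. Choose a basis of this algebra inside $\rho(A)$. Then $\rho(A)$ is contained in the lattice spanned by the dual basis, so it is finitely generated over $\mathbb C[[\hbar]]$.

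Applying $\rho(A)$ to a nonzero vector and using §7.1, we obtain a nonzero $\hat{\mathcal A}$-module $M$ that is free of finite rank over $\mathbb C[[\hbar]]$. We still write $\rho$ for the action.

*The elements $Z^\pm$ act nilpotently.* Since $M$ is torsion-free, $H$ induces an endomorphism of the finite free module $\rho(\hat{\mathcal A})$. Let $P$ be its characteristic polynomial, so that $\rho\circ P(H)=0$. The operator $P(H)$ is invertible on $\hat{\mathcal A}_\gamma$ unless $P(\gamma)\equiv0\pmod\hbar$. Hence
$$\rho(\hat{\mathcal A}_{-k})=0$$
for some $k\ge1$, which we fix. In particular, any product of $k$ factors $Z^\pm$ acts by zero.

Put $M_F=M[\hbar^{-1}]$. The quotient $M_F/(Z^+M_F+Z^-M_F)$ is therefore nonzero. It is a module over $\mathfrak g\otimes_{\mathbb R}F\cong\mathfrak{sl}_2(F)^4$, acting through $\hbar^{-1}\rho\mu$.

On a simple quotient of this module, (11) shows that $Q_j^\pm$ acts by $-\hbar^2(n_j^\pm)^2$. Here the positive integers $n_j^\pm$ are the dimensions of the four tensor factors. So there is a nonzero $F$-linear functional $\tau$ on $M_F$ with
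$$\tau\circ\rho(Z^\pm)=0,\qquad \tau\circ\rho(Q_j^\pm)=-\hbar^2(n_j^\pm)^2\,\tau. \tag{16}$$

*The ideal $\mathfrak b$ is two-sided.* By (9), $C$ is generated by $Y$ and the $C_l$ with $l\le0$. For $l\le0$, (9) gives $C_lZ^\pm\subset Z^+C+Z^-C$. By (15), we also have $YZ^\pm\in\mathfrak b$. So $\mathfrak b$ is two-sided. Since $I$ is central, induction gives
$$\mathfrak b^k\subset Z^+C+Z^-C+I^kC. \tag{17}$$

*The contradiction.* Put $\delta=\langle Y,\cdot\rangle$ and $g=Q_2^+-2Q_1^+$. By (15),
$$\delta\mathfrak b\subset\mathfrak b,\qquad \delta Z^+\in g+\hbar\mathfrak b,\qquad \delta^lZ^+\in\hbar\mathfrak b\quad(l\ge2).$$
In each term of the Leibniz expansion of $\delta^k((Z^+)^k)$, either every factor is differentiated once, or some factor is differentiated at least twice. Hence
$$\delta^k\big((Z^+)^k\big)\in k!\,g^k+\hbar\,\mathfrak b^k .$$
The left side acts by zero, because $(Z^+)^k$ does and $M$ is torsion-free. Applying (16) and (17), we obtain
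$$k!\,\big(2(n_1^+)^2-(n_2^+)^2\big)^k\,\hbar^{2k}\,\tau(M)\subset\hbar^{2k+1}\tau(M).$$
The integer coefficient is nonzero, because $\sqrt2$ is irrational. Thus $\tau(M)\subset\hbar\,\tau(M)$. But $\tau(M)$ is a nonzero finitely generated $\mathbb C[[\hbar]]$-module, so this contradicts Nakayama's lemma. This proves (b). ∎

## 8. Proof of Theorem 1(c)

We saw in §2.2 that $\pi_0$ is the Taylor series of $\pi$. We also saw that $(\mathbb R^n,\pi_0)$ is the common zero set of the invariant polynomials
$$x_1=\zeta^+-u^+,\qquad x_2=\zeta^--u^-$$
on $(\mathfrak g\oplus\mathfrak r)^*$.

Use the Gutt star product [G] on this dual. It is bidifferential, and on polynomials it is transported from the enveloping algebra by symmetrization. Consequently $ev_0$ is a character, and $x_1,x_2$ are central.

Pass to Taylor series in $x_1,x_2$ along $\mathbb R^n$ and apply Lemma 4. The ideal $\mathcal L$ is two-sided. The quotient is $C^\infty(\mathbb R^n)[[\hbar]]$, with a bidifferential star product for $\pi_0$. The character $ev_0$ kills $x_1$ and $x_2$, so it descends to evaluation at $0$ on the quotient. ∎

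**Remark.** Willwacher's examples are also level sets $\{\zeta=\Psi\}$ in duals of Lie algebras. The same argument gives each of them a star product for which $ev_0$ is a character. So the hypothesis $\pi_\hbar(0)=0$ cannot be dropped for those examples, and a different Poisson structure was needed.
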